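\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\veps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{\textsc{A short proof of global existence for non-homogeneous inviscid fluids with Ekman pumping}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
{\footnotesize
We give a short proof of the global well-posedness theorems of Bravin and Fanelli for the density-dependent incompressible Euler equations with damping term $\alpha\rho^\gamma u$, $\gamma\in\{0,1\}$. After localisation in frequency the momentum equation has one remainder, and its divergence expresses the pressure through that same remainder. A single commutator estimate then gives an inequality which holds for both values of $\gamma$ and at every level of regularity. Continuation, global existence and exponential decay all follow from it by Gr\"onwall's lemma. For $\gamma=0$ the argument also improves the decay rate, and it gives global existence of large planar flows with nearly constant density, a case which had been left open.
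}

\paragraph*{\small 2020 Mathematics Subject Classification:}{\footnotesize 35Q35 (primary); 35A01, 35B40, 76B03 (secondary).}

\paragraph*{\small Keywords:}{\footnotesize Euler equations; variable density; Ekman damping; global existence; commutator estimate.}

\section{Introduction}

A rapidly rotating fluid flowing over a solid bottom loses energy in a thin boundary layer, and this loss slows down the whole flow. The mechanism is called Ekman pumping. In the limit of fast rotation it leaves a linear friction term in the equations: see \cite{GM,Masm,CDGG} for constant density and \cite{BF0} for variable density.

Sea water is not homogeneous, and at large scales its viscosity is negligible. One is thus led to ask whether friction alone can keep a non-homogeneous inviscid flow regular for all times. Bravin and Fanelli \cite{BF} proved that it can, under several smallness conditions. The purpose of this note is to give a simpler proof of their theorems.

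\subsection{The equations}

Let $d\geq2$, $\alpha>0$ and $\gamma\in\{0,1\}$. The density $\rho$, the velocity $u$ and the pressure $\Pi$ are defined on $\R_+\times\R^d$ and solve
\begin{equation}\label{eq:E}
\left\{\begin{array}{l}
\partial_t\rho+u\cdot\nabla\rho=0\\[.5ex]
\rho\,(\partial_tu+u\cdot\nabla u)+\nabla\Pi+\alpha\,\rho^\gamma u=0\\[.5ex]
\dv u=0\,,\qquad (\rho,u)_{|t=0}=(\rho_0,u_0)\,.
\end{array}\right.
\end{equation}
We fix two constants $0<\rho_*\leq\rho^*$ and assume throughout that
\begin{equation}\label{eq:data}
\rho_*\leq\rho_0\leq\rho^*\,,\qquad \nabla\rho_0\in B^{s-1}_{p,r}\,,\qquad u_0\in L^2\cap B^s_{p,r}\,,\qquad \dv u_0=0\,,
\end{equation}
where $p\in[2,\infty]$, $r\in[1,\infty]$ and
\begin{equation}\label{eq:Lip}
s>1+\frac dp\,,\qquad\mbox{ or }\qquad s=1+\frac dp\ \mbox{ and }\ r=1\,.
\end{equation}

\subsection{Earlier work}

For $\alpha=0$, local well-posedness in this setting is due to Danchin \cite{D} when $p<\infty$, and to Danchin and Fanelli \cite{DF} when $p=\infty$. The latter paper also shows that the lifespan of a planar flow tends to infinity as $\rho_0$ approaches a constant. Other proofs of this fact, for smoother data, appear in \cite{BLMN,Pan}. For continuation criteria we refer to \cite{BLS,F}.

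For $\alpha>0$, the paper \cite{BF} contains three global existence theorems. Two of them, one for each value of $\gamma$, concern velocities which are small with respect to $\alpha$, in any dimension. The third allows large velocities and nearly constant densities, for $d=2$ and $\gamma=1$. The proofs go through a continuation criterion in terms of $\int\|\nabla u\|_{L^\infty}\dd t$, three estimates of the $B^1_{\infty,1}$ norm, and two further arguments for the decay of higher norms. They rest on paradifferential calculus, with special care for products in $B^0_{\infty,1}$. We know of no other proof of these theorems.

\subsection{Results and method: an overview}

\paragraph*{The results.}
Theorem \ref{th:d} treats small velocities and Theorem \ref{th:2} treats large planar flows, each for both values of $\gamma$. Together they contain the three theorems of \cite{BF}, see Corollary \ref{c:BF}. The case $\gamma=0$ of Theorem \ref{th:2} answers a question left open in that paper.

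\paragraph*{Approach.}
Take $\alpha=1$, and set $a=1/\rho$ and $g=\nabla\Pi+(1-\gamma)u$. The dyadic blocks $u_j$, $g_j$ of $u$, $g$ satisfy
\[
\partial_tu_j+u\cdot\nabla u_j+a\,g_j+\gamma\,u_j=R_j\,,\qquad\quad R_j=[u\cdot\nabla,\Delta_j]u+[a,\Delta_j]g\,.
\]
We use this equation twice. Its divergence bounds $\nabla\Pi_j$ by $R_j$, and integration along the flow bounds $u_j$ by $R_j$ and $\nabla\Pi_j$. Hence only $R_j$ has to be estimated, and one elementary commutator lemma does so for all indices, the endpoint included. The outcome is inequality \eqref{est:u} below. Read in $B^1_{\infty,1}$, it bounds $\int\|u\|_{B^1_{\infty,1}}\dd t$ for small data. Read in $B^s_{p,r}$, it is linear in the high norms, and gives continuation and decay in one step. For planar flows we regard $(a-1)g$ as a small force acting on a homogeneous fluid.

In this way we need neither Bony's decomposition, nor a product law in $B^0_{\infty,1}$, nor the Lipschitz continuation criterion of \cite{BF} (which is of independent interest, and which we do not reprove). The two values of $\gamma$ are handled together.

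Several ingredients are borrowed. The plan of bounding a low norm first and propagating regularity afterwards is that of \cite{BF}. So are two ideas for $\gamma=0$: using the sign of the damping on each block, and interpolating its commutator against the decaying energy. Commutators in the pressure equation were used in \cite{D}. The absorption of lower order pressure terms by interpolation with $L^2$ comes from \cite{DF}, as does the use of Vishik's estimate \cite{V} for nearly homogeneous planar flows. Our contribution is to reduce the estimates to a single one, and to shorten the planar argument. No statement of \cite{BF} is used, and local existence is proved here too.

\subsection*{Organisation of the paper}

The results are stated in Section \ref{s:results}. Section \ref{s:tools} gathers the tools, including the pressure estimate. Section \ref{s:local} deals with local solutions and their continuation, and Section \ref{s:global} with global existence. The Appendix contains the proofs of the commutator lemma and of local existence.

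\subsection*{Notation}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^d)$, and $[A,A']=AA'-A'A$. The norm of an intersection is the sum of the norms. The symbol $\mc C_w(I;X)$ denotes the locally bounded, weakly-$*$ continuous functions from $I$ to $X$. Unless otherwise stated, the constants $C$, and those implicit in $\lesssim$, depend only on $d$, $\rho_*$, $\rho^*$, on the indices of the Besov space in which the estimate is made, and on the rate $\beta$ when there is one.

\section{Main results}\label{s:results}

By a \emph{solution} of \eqref{eq:E} on a time interval $I$ we mean one such that:
\begin{enumerate}[(i)]
\item $\rho$ is continuous, $\rho_*\leq\rho\leq\rho^*$ and $\nabla\rho\in\mc C_w(I;B^{s-1}_{p,r})$, with $\rho\in\mc C_w(I;B^s_{\infty,r})$ if $p=\infty$;
\item $u\in\mc C^1(I;L^2)\cap\mc C_w(I;B^s_{p,r})$;
\item $\nabla\Pi\in\mc C(I;L^2)\cap\mc C_w(I;B^s_{p,r})$.
\end{enumerate}
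The solutions we construct are strongly continuous in these Besov spaces when $r<\infty$. The size of the data is measured by
\[
\delta:=\|\rho_0-1\|_{B^1_{\infty,1}}\,,\qquad U_0:=\frac{\|u_0\|_{B^1_{\infty,1}}}{\alpha}\,,\qquad E_0:=\frac{\|u_0\|_{2}}{\alpha}\,,\qquad z:=U_0+E_0\,.
\]

\subsection{The case $d\geq2$}

\begin{thm}\label{th:d}
Let $d\geq2$ and $\gamma\in\{0,1\}$. There is $K=K(d,\rho_*,\rho^*)\geq1$ with the following property. If the data satisfy \eqref{eq:data}--\eqref{eq:Lip} and
\begin{equation}\label{eq:small-d}
\big(U_0+(1-\gamma)\,\mc E_0\big)\,e^{K\mc E_0}\leq\frac1K\,,\qquad\mbox{ where }\quad \mc E_0:=(1+\delta)^{1+d/2}E_0\,,
\end{equation}
then \eqref{eq:E} has a unique solution on $\R_+$. Moreover
\begin{equation}\label{eq:decay}
\sup_{t\geq0}\Big(\|\nabla\rho(t)\|_{B^{s-1}_{p,r}}+e^{\beta t}\|u(t)\|_{L^2\cap B^s_{p,r}}+e^{(1+\gamma)\beta t}\|\nabla\Pi(t)\|_{L^2\cap B^s_{p,r}}\Big)<\infty
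\end{equation}
for $\beta=\alpha$ if $\gamma=1$, and for every $0<\beta<\alpha/\rho^*$ if $\gamma=0$.
\end{thm}

\subsection{The case $d=2$}

\begin{thm}\label{th:2}
Let $d=2$ and $\gamma\in\{0,1\}$. There is $K=K(\rho_*,\rho^*)\geq1$ such that the conclusions of Theorem \ref{th:d} also hold when \eqref{eq:small-d} is replaced by
\begin{equation}\label{eq:small-2}
\delta\,\exp\big(Ke^{Kz}\big)\leq1\,.
\end{equation}
\end{thm}

\subsection{Comparison and comments}

The three conditions below are the hypotheses of Theorems 2.1, 2.5 and 2.6 of \cite{BF}, respectively.

\begin{cor}\label{c:BF}
Fix $d\geq2$ and set $\mathfrak R:=1+\delta^{1+d/2}$. There is $M=M(d,\rho_*,\rho^*)$ such that the conclusions of Theorem \ref{th:d} hold, for data satisfying \eqref{eq:data}--\eqref{eq:Lip}, in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $\gamma=1$ and $\,U_0\exp\big(\mathfrak R\,e^M(E_0+1)\big)<2$;
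\item $\gamma=0$ and $\,z\,M\,\mathfrak R^3e^{M\mathfrak R}<4$;
\item $d=2$, $\gamma=1$ and $\,\delta\,(1+\delta^\eta)\,\Phi_M(z)<4$ for some $\eta\geq1$, where
\[
\Phi_M(z):=M\,e^{Mz}\big(e^{M(\exp(Mz)-1)}-1\big)\,.
\]
\end{enumerate}
\end{cor}

In \cite{BF}, case (c) is stated for $\eta>5$. The decay rate obtained there in case (b) is $\frac{\theta_0}{1+\theta_0}\frac{\alpha}{\rho^*}$ for a certain $\theta_0\in\,]0,1[\,$, so it is covered by \eqref{eq:decay}.

\begin{rmk}
The decay statements of \cite{BF} are printed with the norm $L^2\cap B^s_{\infty,r}$ for $\nabla\Pi$. For $p=\infty$ this is our norm. For $p<\infty$ it is a misprint for $L^2\cap B^s_{p,r}$, which is the norm in Lemmas 5.1 and 6.1 of that paper. Indeed, consider the planar solution
\[
\rho=1\,,\qquad u=e^{-\alpha t}f(|x|)\,x^\perp\,,\qquad \nabla\Pi=e^{-2\alpha t}f(|x|)^2\,x\,,
\]
where $f$ is small, compactly supported in $\,]0,\infty[\,$, smooth away from $1$, and $f(1)>0$. If $f\in B^s_{p,r}(\R)\setminus B^s_{\infty,r}(\R)$, then $\nabla\Pi\notin B^s_{\infty,r}$.
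\end{rmk}

\begin{rmk}
For $\gamma=1$, the elementary substitution $\tau=(1-e^{-\alpha t})/\alpha$, $u=e^{-\alpha t}v$, $\Pi=e^{-2\alpha t}P$ turns \eqref{eq:E} into the undamped system on $0\leq\tau<1/\alpha$. This explains the rates, and relates this case to the lifespan bounds of \cite{DF}. We do not use it, since it does not apply to $\gamma=0$.
\end{rmk}

\section{Toolbox}\label{s:tools}

Replacing $(\rho,u,\Pi)(t)$ by $(\rho,\alpha^{-1}u,\alpha^{-2}\Pi)(t/\alpha)$, we assume from now on that $\alpha=1$. We set
\[
a:=\frac1\rho\,,\qquad \sigma:=1-\gamma\,,\qquad \mu:=(\rho^*)^{-\sigma}\,,\qquad g:=\nabla\Pi+\sigma u\,.
\]
Then \eqref{eq:E} reads
\begin{equation}\label{eq:Ea}
\partial_ta+u\cdot\nabla a=0\,,\qquad\quad \partial_tu+u\cdot\nabla u+a\,g+\gamma\,u=0\,,\qquad\quad \dv u=0\,.
\end{equation}
The total coefficient of $u$ in the second equation is $\sigma a+\gamma=\rho^{\gamma-1}\geq\mu$.

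\subsection{Besov spaces}

We refer to Chapter 2 of \cite{BCD} for the basic theory. Fix a smooth radial function $\chi$, equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. Let $S_j:=\chi(2^{-j}D)$ for $j\in\mathbb Z$. Put $\Delta_{-1}:=S_0$, $\Delta_j:=S_{j+1}-S_j$ for $j\geq0$, and $\Delta_j:=0$ for $j\leq-2$. We write $f_j:=\Delta_jf$, except that $\rho_0$, $a_0$, $u_0$ always denote the initial data. For indices as in \eqref{eq:Lip}, with $p\geq2$, we abbreviate
\[
B:=B^s_{p,r}\,,\qquad B':=B^{s-1}_{p,r}\,,\qquad m:=s+\frac d2\,,\qquad
\langle h_j\rangle_B:=\Big\|\big(2^{js}\|h_j\|_p\big)_{j\geq-1}\Big\|_{\ell^r}\,,
\]
the last notation being used for any sequence of functions. Thus $\|f\|_B=\langle f_j\rangle_B$. The space $B_1:=B^1_{\infty,1}$ is one possible choice of $B$. We have $B\hookrightarrow B_1\hookrightarrow W^{1,\infty}$ and $B'\hookrightarrow L^p\cap L^\infty$.

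For the density, which need not decay, we use the seminorm
\[
|f|_B:=\|\nabla f\|_p+\Big\|\big(2^{js}\|f_j\|_p\big)_{j\geq0}\Big\|_{\ell^r}\ \approx\ \|\nabla f\|_{B'}\,.
\]
If $f$ takes values in a compact set $J\subset\,]0,\infty[\,$, the standard composition estimate (see \cite{D}, or Section 2 of \cite{DF}) gives $|1/f|_B\leq C_J|f|_B$.

As $p\geq2$, Bernstein's inequality gives $\|f_j\|_p\lesssim2^{jd/2}\|f\|_2$. Cutting the sums at $2^j=\lambda$, we get for all $\lambda\geq1$
\begin{equation}\label{est:interp}
\Big\|\big(2^{js}\|f_j\|_p\big)_{2^j\leq\lambda}\Big\|_{\ell^r}\lesssim\lambda^m\|f\|_2\,,\qquad\quad
\lambda\,\|f\|_{B'}\leq\|f\|_B+C\lambda^m\|f\|_2\,.
\end{equation}

\subsection{A commutator estimate}

The next lemma is of a classical kind; compare Lemma 2.100 of \cite{BCD} and Lemma 3.10 of \cite{BF}. A short proof is given in the Appendix.

\begin{lemma}\label{l:comm}
If $f$ is bounded, $|f|_B<\infty$ and $h\in B'$, then
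\[
\big\langle[f,\Delta_j]h\big\rangle_B\lesssim\|\nabla f\|_\infty\|h\|_{B'}+|f|_B\,\|h\|_\infty\,.
\]
\end{lemma}

Since $\Delta_j(fh)=fh_j-[f,\Delta_j]h$, the lemma implies the only product law we need:
\begin{equation}\label{est:prod}
\|fh\|_B\lesssim\big(\|f\|_\infty+|f|_B\big)\|h\|_B\,.
\end{equation}

\subsection{The pressure}

Time plays no role in this subsection. Let $a=1/\rho$, with $\rho_*\leq\rho\leq\rho^*$ and $|a|_B<\infty$, and let $u\in L^2\cap B$ be divergence-free. By the Lax--Milgram theorem there is a unique gradient $\nabla\Pi\in L^2$ such that
\begin{equation}\label{eq:Pi}
\dv\big(u\cdot\nabla u+a\,g\big)=0\,,\qquad\quad g=\nabla\Pi+\sigma u\,,
\end{equation}
and
\begin{equation}\label{est:LM}
\|\nabla\Pi\|_2+\|g\|_2\lesssim Q:=\|u\|_2\,\big(\|\nabla u\|_\infty+\sigma\big)\,.
\end{equation}
Define $R_j:=\sum_k[u^k,\Delta_j]\partial_ku+[a,\Delta_j]g$, so that
\begin{equation}\label{eq:R}
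\Delta_j\big(u\cdot\nabla u+a\,g\big)=u\cdot\nabla u_j+a\,g_j-R_j\,.
\end{equation}

\begin{lemma}\label{l:key}
Set $L:=1+|a|_{B_1}$ and
\[
F_B:=\|\nabla u\|_\infty\|u\|_B+L^mQ+|a|_B\,\|g\|_\infty\,,
\]
the last term being omitted when $B=B_1$. Then $\nabla\Pi\in B$ and, for every $\veps\in\,]0,1]$,
\begin{equation}\label{est:key}
\|\nabla\Pi\|_B+\langle R_j\rangle_B\leq\sigma\veps\,\|u\|_B+C_\veps F_B\,.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\nabla\Pi\in B$. Lemma \ref{l:comm} gives
\begin{equation}\label{est:R}
\langle R_j\rangle_B\lesssim\|\nabla u\|_\infty\|u\|_B+L\,\|g\|_{B'}+|a|_B\|g\|_\infty\lesssim L\,\|g\|_{B'}+F_B\,.
\end{equation}
Here we used that, when $B=B_1$, one has $|a|_B\|g\|_\infty\lesssim L\|g\|_{B'}$.

The left-hand side of \eqref{eq:R} is divergence-free, and $\dv g_j=\Delta\Pi_j$. Taking the divergence and multiplying by $\rho$, we find
\[
\Delta\Pi_j=\dv(\rho R_j)-\nabla\rho\cdot R_j-\rho\,\nabla a\cdot g_j-\rho\sum_k\partial_ku\cdot\nabla u^k_j\,.
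\]
Let $\psi\in\mc C^\infty_c(\R^d\setminus\{0\})$ equal $1$ for $1\leq|\xi|\leq4$, and let $A_j:=\psi(2^{-j}D)\nabla\Delta^{-1}$. For $j\geq0$ we have $\nabla\Pi_j=A_j\Delta\Pi_j$. The operators $2^jA_j$ and $A_j\dv$ are convolutions with kernels bounded in $L^1$. Since $\|\nabla\rho\|_\infty+\|\nabla a\|_\infty\lesssim L$ and $\|\nabla u_j\|_p\lesssim2^j\|u_j\|_p$, we obtain
\begin{equation}\label{est:block}
\|\nabla\Pi_j\|_p\lesssim\|R_j\|_p+2^{-j}L\,\|g_j\|_p+\|\nabla u\|_\infty\|u_j\|_p\qquad\mbox{ whenever }\ 2^j>L\,.
\end{equation}
By \eqref{est:interp} and \eqref{est:LM}, the blocks with $2^j\leq L$ contribute at most $CL^mQ$ to $\|\nabla\Pi\|_B$. Together with \eqref{est:R}, this yields, for some $C'\geq1$,
\[
\|\nabla\Pi\|_B+\langle R_j\rangle_B\leq C'L\,\|g\|_{B'}+CF_B\,.
\]
Now apply \eqref{est:interp} to $g$ with $\lambda=2C'L/\veps$:
\[
C'L\,\|g\|_{B'}\leq\frac\veps2\,\|g\|_B+C_\veps L^mQ\leq\frac12\,\|\nabla\Pi\|_B+\frac{\sigma\veps}2\,\|u\|_B+C_\veps L^mQ\,.
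\]
Absorbing $\frac12\|\nabla\Pi\|_B$ gives \eqref{est:key}.

It remains to check that $\nabla\Pi\in B$. Replace $(a,u)$ by $(S_na,S_nu)$. As $S_na\to a$ uniformly, we have $1/(2\rho^*)\leq S_na\leq2/\rho_*$ for large $n$. By elliptic regularity, the corresponding $\nabla\Pi^n$ lies in $H^\infty\subset B$. Estimate \eqref{est:key}, used first in $B_1$ and then in $B$, bounds $\nabla\Pi^n$ in $B$ uniformly in $n$. Any weak $L^2$ limit solves \eqref{eq:Pi}, hence equals $\nabla\Pi$, and it belongs to $B$ by the Fatou property.
\end{proof}

\subsection{Transport estimates}

Let $v$ be a divergence-free Lipschitz field, so that its flow preserves the Lebesgue measure. If $\partial_tf+v\cdot\nabla f+bf=h$ with $b\geq\nu\geq0$, integration along the flow gives
\begin{equation}\label{est:flow}
e^{\nu t}\|f(t)\|_q\leq\|f(0)\|_q+\int_0^te^{\nu\tau}\|h\|_q\dd\tau\,,\qquad 1\leq q\leq\infty\,.
\end{equation}
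We also quote two linear results. The first is contained in Theorems 3.14 and 3.19 of \cite{BCD}, and serves only for local existence. The second is due to Vishik \cite{V} (see also \cite{HK} and Theorem 3.18 of \cite{BCD}), and serves only for Theorem \ref{th:2}.

\begin{prop}\label{p:transport}
Let $v\in L^\infty([0,T];B)$ be divergence-free, and consider the equation $\partial_tf+v\cdot\nabla f=h$.
\begin{enumerate}[\rm(a)]
\item If $f(0)\in B$ and $h\in L^1([0,T];B)$, there is a unique solution in $\mc C_w([0,T];B)$. It is strongly continuous if $r<\infty$, and
\[
\|f(t)\|_B\leq\Big(\|f(0)\|_B+\int_0^t\|h\|_B\dd\tau\Big)\exp\Big(C\int_0^t\|v\|_B\dd\tau\Big)\,.
\]
\item Any solution $f\in\mc C([0,T];B^0_{\infty,1})$ satisfies, with $C=C(d)$,
\[
\|f(t)\|_{B^0_{\infty,1}}\leq C\Big(\|f(0)\|_{B^0_{\infty,1}}+\int_0^t\|h\|_{B^0_{\infty,1}}\dd\tau\Big)\Big(1+\int_0^t\|\nabla v\|_\infty\dd\tau\Big)\,.
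\]
\end{enumerate}
\end{prop}

\section{Local solutions and their continuation}\label{s:local}

The following statement is proved in the Appendix by a contraction argument.

\begin{prop}\label{p:local}
Under assumptions \eqref{eq:data}--\eqref{eq:Lip}, system \eqref{eq:E} has a unique solution on some interval $[0,T]$. The time $T>0$ depends on the data only through an upper bound for $|a_0|_B+\|u_0\|_{L^2\cap B}$. One has $u\in\mc C([0,T];B_1)$, and the continuity in {\rm(i)--(iii)} is strong if $r<\infty$.
\end{prop}

From now on we consider the maximal solution, defined on $[0,T^*[\,$. Its pressure solves \eqref{eq:Pi} at each time. We say that $\beta$ is \emph{admissible} if $0<\beta<\mu$, or if $\gamma=1$ and $\beta=\mu=1$.

\begin{lemma}\label{l:apriori}
For $t<T^*$ and admissible $\beta$, one has
\begin{align}
\|u(t)\|_2&\lesssim E_0\,e^{-\mu t}\,,\label{est:energy}\\
|a(t)|_B&\leq|a_0|_B+C\int_0^t\Big(\|\nabla u\|_\infty|a|_B+\|\nabla a\|_\infty\|u\|_B\Big)\dd\tau\,,\label{est:a}\\
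e^{\beta t}\|u(t)\|_B&\leq\|u_0\|_B+C\int_0^te^{\beta\tau}F_B\dd\tau\,.\label{est:u}
\end{align}
\end{lemma}

\begin{proof}
The first bound follows from
$\frac12\frac{\rm d}{{\rm d}t}\int\rho|u|^2=-\int\rho^\gamma|u|^2\leq-\mu\int\rho|u|^2$.

For the second, apply \eqref{est:flow} with $\nu=0$ and $q=p$ to
\[
(\partial_t+u\cdot\nabla)\,\partial_ka=-\partial_ku\cdot\nabla a\,,\qquad\quad
(\partial_t+u\cdot\nabla)\,a_j=\sum_k[u^k,\Delta_j]\partial_ka\quad(j\geq0)\,,
\]
and use Minkowski's inequality and Lemma \ref{l:comm}.

Finally, \eqref{eq:Ea} and \eqref{eq:R} give
\[
\partial_tu_j+u\cdot\nabla u_j+(\sigma a+\gamma)\,u_j=R_j-a\,\nabla\Pi_j\,.
\]
Apply \eqref{est:flow} with $\nu=\mu$ and $q=p$, sum the blocks, and use Lemma \ref{l:key}. We choose $\veps$ so small that $\sigma\veps\max\{1,1/\rho_*\}\leq\mu-\beta$, which is no restriction when $\gamma=1$. This gives
\[
e^{\mu t}\|u(t)\|_B\leq\|u_0\|_B+\int_0^te^{\mu\tau}\Big((\mu-\beta)\|u\|_B+CF_B\Big)\dd\tau\,,
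\]
and Gr\"onwall's lemma turns it into \eqref{est:u}.
\end{proof}

Let us read these inequalities in $B_1$, where the constants do not depend on $(s,p,r)$. Put
\[
U(t):=\|u(t)\|_{B_1}\,,\qquad\quad V(t):=\int_0^tU\dd\tau\,.
\]
The norm $\|a-1\|_\infty$ is conserved, and $|a_0|_{B_1}\lesssim\delta$. Hence \eqref{est:a} gives, for some constant $C_0$,
\begin{equation}\label{est:a-low}
\|a(t)-1\|_\infty+|a(t)|_{B_1}\lesssim\delta\,e^{C_0V(t)}\,.
\end{equation}
Introduce the nondecreasing function $\mc E(t):=\big(1+\delta e^{C_0V(t)}\big)^{1+d/2}E_0$. By \eqref{est:energy}, \eqref{est:a-low} and Lemma \ref{l:key},
\begin{equation}\label{est:g-low}
F_{B_1}\lesssim U^2+\mc E\,e^{-\mu t}\,(U+\sigma)\,,\qquad\quad \|g\|_{B_1}\lesssim\sigma U+F_{B_1}\,.
\end{equation}
Since $\beta<\mu$ when $\sigma=1$, inequality \eqref{est:u} becomes
\[
e^{\beta t}U(t)\leq U_0+C\sigma\,\mc E(t)+C\int_0^t\big(U+\mc E\,e^{-\mu\tau}\big)\,e^{\beta\tau}U\dd\tau\,.
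\]
By Gr\"onwall's lemma, for every admissible $\beta$,
\begin{equation}\label{est:U}
U(t)\leq e^{-\beta t}\,\big(U_0+C\sigma\,\mc E(t)\big)\,\exp\big(CV(t)+C\mc E(t)\big)\,.
\end{equation}

The next proposition reduces both theorems to a bound on $V$.

\begin{prop}\label{p:cont}
If $V$ is bounded on $[0,T^*[\,$, then $T^*=\infty$ and \eqref{eq:decay} holds.
\end{prop}

\begin{proof}
In this proof the constants may depend on the solution. The functions $L$ and $\mc E$ are bounded. So \eqref{est:U}, \eqref{est:energy} and \eqref{est:g-low} give, for every admissible $\beta$,
\begin{equation}\label{est:low-decay}
U\lesssim e^{-\beta t}\,,\qquad\quad Q+\|g\|_\infty\lesssim e^{-(1+\gamma)\beta t}\,.
\end{equation}
Fix an admissible $\beta$. The function
\[
\kappa(t):=U+e^{-\beta t}+e^{\beta t}\big(Q+\|g\|_\infty\big)
\]
is integrable on $[0,T^*[\,$; if $\gamma=0$, use \eqref{est:low-decay} with a slightly larger rate to see this. Adding \eqref{est:a} and \eqref{est:u}, we see that $Y:=1+|a|_B+e^{\beta t}\|u\|_B$ satisfies
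\[
Y(t)\leq Y(0)+C\int_0^t\kappa\,Y\dd\tau\,.
\]
Thus $Y$ is bounded, and $T^*=\infty$ by \eqref{est:energy} and Proposition \ref{p:local}. Finally, \eqref{est:LM}, \eqref{est:key} and \eqref{est:low-decay} give
$\|\nabla\Pi\|_{L^2\cap B}\lesssim\sigma\|u\|_B+F_B\lesssim e^{-(1+\gamma)\beta t}$. As $|\rho|_B\lesssim|a|_B$, this proves \eqref{eq:decay}.
\end{proof}

\section{Global well-posedness}\label{s:global}

In this section we fix the admissible rate $\beta:=\frac12\min\{1,\mu\}$. All the estimates are made in $B_1$, so their constants depend only on $d$, $\rho_*$ and $\rho^*$.

\subsection{The general case: proof of Theorem \ref{th:d}}

As long as $V(t)\leq1$, we have $\mc E(t)\lesssim\mc E_0$. Integrating \eqref{est:U} in time, we get
\[
V(t)\leq C_1\big(U_0+\sigma\mc E_0\big)\,e^{C_1\mc E_0}\,,\qquad\mbox{ with }\ C_1\geq1\,.
\]
If \eqref{eq:small-d} holds with $K=2C_1$, the right-hand side is at most $1/2$. The continuous function $V$ therefore never reaches $1$, and Proposition \ref{p:cont} applies. \qed

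\subsection{Planar flows: proof of Theorem \ref{th:2}}

Let $W\geq1+z$ be a number to be chosen, and consider an interval $[0,t_1]$ on which $V\leq W$. None of the constants below depends on $W$.

Suppose that $\delta e^{C_0W}\leq1$. Then $\mc E\leq4z\leq4W$, so \eqref{est:U} and \eqref{est:g-low} give the rough bound $U+\|g\|_{B_1}\lesssim e^{CW}e^{-\beta t}$. By \eqref{est:prod} and \eqref{est:a-low}, there is $C_2\geq C_0$ such that
\[
\|(a-1)\,g\|_{B_1}\leq\delta\,e^{C_2W}e^{-\beta t}\,.
\]
We assume from now on that
\begin{equation}\label{eq:W}
\delta\,e^{C_2W}\leq1\,.
\end{equation}

For both values of $\gamma$ we have $ag+\gamma u=\nabla\Pi+u+(a-1)g$. Hence the vorticity $\omega:=\partial_1u^2-\partial_2u^1$ solves
\[
(\partial_t+u\cdot\nabla)\big(e^t\omega\big)=-e^t\curl\big((a-1)g\big)\,.
\]
Since $\beta\leq1/2$, Proposition \ref{p:transport}(b) gives
\[
\|\omega(t)\|_{B^0_{\infty,1}}\lesssim e^{-t}\Big(U_0+\int_0^te^{(1-\beta)\tau}\dd\tau\Big)\big(1+V(t)\big)\lesssim(1+z)\,e^{-\beta t}\big(1+V(t)\big)\,.
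\]
Bernstein's inequality for the lowest block, and the Biot--Savart law for the others, give $U\lesssim\|u\|_2+\|\omega\|_{B^0_{\infty,1}}$. With \eqref{est:energy}, we arrive at $V'\lesssim(1+z)\,e^{-\beta t}(1+V)$. Therefore, for some $C_3\geq1$,
\[
1+V(t)\leq e^{C_3(1+z)}\qquad\mbox{ on }\ [0,t_1]\,.
\]
Now choose $W:=e^{C_3(1+z)}$. With $K:=\max\{C_2e^{C_3},C_3\}$, assumption \eqref{eq:small-2} implies \eqref{eq:W}. We have shown that $V\leq W-1$ as long as $V\leq W$. So $V$ never reaches $W$, and Proposition \ref{p:cont} applies. \qed

\subsection{The original conditions: proof of Corollary \ref{c:BF}}

Conditions \eqref{eq:small-d} and \eqref{eq:small-2} become stronger as $K$ grows, so we may use the same $K$ in both. Set $n:=1+d/2$ and $c:=1/(3K)$. Note that $(1+\delta)^n\leq2^n\mathfrak R$, and that \eqref{eq:small-d} holds whenever
\begin{equation}\label{eq:simple}
(1+\delta)^n\,z\leq c\,.
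\end{equation}

(a) If $e^M\geq2^nK$, then $\mathfrak Re^M(E_0+1)\geq K\mc E_0+2K$. So $U_0e^{K\mc E_0}<2e^{-2K}\leq1/K$, which is \eqref{eq:small-d}.

(b) We have $(1+\delta)^nz\leq2^n\mathfrak Rz\leq2^{n+2}/M$, which gives \eqref{eq:simple} for large $M$.

(c) Here $n=2$. Take $M\geq\max\{8,2K\}$ such that $e^{Mc/4}\geq2$ and $8/M^3\leq c$.
If $z\geq c/4$, then
\[
y:=M(e^{Mz}-1)\geq Ke^{Kz}\geq1\,,\qquad\mbox{ so }\qquad \Phi_M(z)\geq8(e^y-1)\geq4\exp\big(Ke^{Kz}\big)\,,
\]
and \eqref{eq:small-2} holds. If $z\leq c/4$ and $\delta\leq1$, then \eqref{eq:simple} holds. If $\delta\geq1$, we use $\Phi_M(z)\geq M^3z$ to get $(1+\delta)^2z\leq2\delta(1+\delta^\eta)z\leq8/M^3\leq c$, which is \eqref{eq:simple} again. \qed

\appendix
\section{Appendix: the commutator lemma and local existence}

\begin{proof}[Proof of Lemma \ref{l:comm}]
For each $j\geq-1$, split $f=f'+f''$ with $f':=S_{j-3}f$.

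The spectrum of $f'$ lies in $\{|\xi|\leq2^{j-2}\}$. Hence $[f',\Delta_j]h=[f',\Delta_j]\wt h_j$, where $\wt h_j:=\sum_{|k-j|\leq2}h_k$. If $\varphi_j$ denotes the convolution kernel of $\Delta_j$, then $\int|y|\,|\varphi_j(y)|\dd y\lesssim2^{-j}$ and
\[
[f',\Delta_j]\wt h_j(x)=\int\varphi_j(x-y)\,\big(f'(x)-f'(y)\big)\,\wt h_j(y)\dd y\,.
\]
So $\|[f',\Delta_j]h\|_p\lesssim2^{-j}\|\nabla f\|_\infty\|\wt h_j\|_p$. After summation this gives the first term of the estimate.

For $f''$ no cancellation is needed: $\|[f'',\Delta_j]h\|_p\lesssim\|f''\|_p\|h\|_\infty$. We have $\|f''\|_p\lesssim\|\nabla f\|_p$ if $j\leq2$, and $\|f''\|_p\leq\sum_{k\geq j-3}\|f_k\|_p$ if $j\geq3$. As $s>0$, Young's inequality for series gives $\langle f-S_{j-3}f\rangle_B\lesssim|f|_B$, whence the second term.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:local}]
We use the classical device of contracting, in a weak norm, a ball of a strong one (see \cite{Kato}). Let $X:=L^2\cap B$. The Leray projector $\mc P$ is bounded on $X$: it is bounded on $L^2$, which controls the lowest block, and it is uniformly bounded in $L^p$ on the other blocks.

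\medskip\noindent\emph{Step 1: the force.}
Given $(a,v)$ as in Lemma \ref{l:key}, let $g$ be defined by \eqref{eq:Pi} with $u=v$, and put $G:=ag+\gamma v$. Suppose that $|a|_B+\|v\|_X\leq N$. Lemma \ref{l:key}, used in $B_1$ and then in $B$, and \eqref{est:prod} give $\|g\|_X+\|G\|_X\leq C(N)$.

Let $(\wt a,\wt v)$ be a second such pair. Since $\dv(v\cdot\nabla\wt v)=\dv(\wt v\cdot\nabla v)$ for divergence-free fields,
\[
-\dv\big(a\nabla(\Pi-\wt\Pi)\big)=\dv\Big((a-\wt a)\,\wt g+\sigma a\,(v-\wt v)+(v-\wt v)\cdot\nabla(v+\wt v)\Big)\,.
\]
The Lax--Milgram bound then gives
\begin{equation}\label{est:diff}
\|g-\wt g\|_2+\|G-\wt G\|_2\leq C(N)\,\big(\|a-\wt a\|_2+\|v-\wt v\|_2\big)\,.
\end{equation}

\medskip\noindent\emph{Step 2: the contraction.}
Fix $N_0\geq|a_0|_B+\|u_0\|_X$ and $H\geq\|\mc P\|_{X\to X}(2N_0+1)$. Let $\mc K$ be the set of divergence-free $v\in\mc C([0,T];L^2)$ with $\|v(t)\|_X\leq H$ for all $t$. By the Fatou property it is closed in $\mc C([0,T];L^2)$. For $v\in\mc K$, solve successively
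\[
\partial_ta+v\cdot\nabla a=0\,,\quad a(0)=a_0\,;\qquad\quad
\partial_tw+v\cdot\nabla w=-G(a,v)\,,\quad w(0)=u_0\,,
\]
and set $\Psi v:=\mc Pw$.

The function $a-S_0a_0$ solves a transport equation with datum $a_0-S_0a_0\in B$ and source $-v\cdot\nabla S_0a_0$. By Proposition \ref{p:transport}(a) and \eqref{est:prod}, $|a|_B\lesssim N_0$ if $HT\leq1$. Also $\partial_ta$ is bounded in $L^2$. So Step 1 shows that $g$ and $G$ are continuous in $L^2$ and bounded by $C(H)$ in $X$. For $T$ small in terms of $H$, Proposition \ref{p:transport}(a) and \eqref{est:flow} give $\|w\|_X\leq2N_0+1$. Moreover $\partial_tw$ is bounded in $L^2$. Thus $\Psi$ maps $\mc K$ into itself.

For $v,\wt v\in\mc K$ we have
\begin{align*}
(\partial_t+v\cdot\nabla)(a-\wt a)&=-(v-\wt v)\cdot\nabla\wt a\,,\\
(\partial_t+v\cdot\nabla)(w-\wt w)&=-(v-\wt v)\cdot\nabla\wt w-(G-\wt G)\,.
\end{align*}
By \eqref{est:flow} and \eqref{est:diff}, $\sup_t\|\Psi v-\Psi\wt v\|_2\leq C(H)\,T\sup_t\|v-\wt v\|_2$ for $T\leq1$. Hence, for $T$ small in terms of $H$, the map $\Psi$ has a unique fixed point $u=\mc Pw$.

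\medskip\noindent\emph{Step 3: existence and uniqueness.}
The field $h:=w-u$ is a gradient, vanishes at $t=0$, and satisfies
\[
\partial_th+u\cdot\nabla h=-\big(\partial_tu+u\cdot\nabla u+G\big)\,.
\]
The right-hand side is in $L^2$ and is divergence-free by \eqref{eq:Pi}, so it is orthogonal to $h$. Therefore $\|h\|_2$ is constant, $w=u$, and \eqref{eq:Ea} holds.

Conversely, the velocity of any solution is a fixed point of $\Psi$, provided $H$ is large and $T$ is small. Two solutions thus agree for a short time, and by iteration on their common interval of existence.

\medskip\noindent\emph{Step 4: continuity in time.}
Proposition \ref{p:transport}(a), applied to $u$, to $a-S_0a_0$ and to $\rho-S_0\rho_0$, gives the required continuity of the velocity and of the density in Besov spaces. Applied in $B_1$, it gives $u\in\mc C([0,T];B_1)$. Hence $\partial_tu=-u\cdot\nabla u-G$ is continuous in $L^2$. The fields $g$ and $\nabla\Pi$ are continuous in $L^2$ and bounded in $B$. So they are weakly continuous in $B$ and, by \eqref{est:interp}, strongly continuous in $B'$.

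Finally, let $r<\infty$. By Lemma \ref{l:comm} and bilinearity, $t\mapsto(2^{js}R_j)_j$ is continuous in $\ell^r(L^p)$. The same is true of $(2^{js}u_j)_j$ and $(2^{j(s-1)}g_j)_j$. The tails of these three sequences thus tend to $0$ uniformly on $[0,T]$. By \eqref{est:block}, so do those of $(2^{js}\nabla\Pi_j)_j$. Each block $\nabla\Pi_j$ is continuous in $L^p$, so $\nabla\Pi\in\mc C([0,T];B)$.
\end{proof}

\end{document}
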